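\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{axiom}[theorem]{Axiom}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}

\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\map}{\mathrm{Map}\,}
\newcommand{\com}{\mathrm{Com}\,}
\newcommand{\cop}{\mathrm{Cop}}
\newcommand{\spn}{\mathrm{Span}_{\M}\K}
\newcommand{\arr}{\mathbf{2}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\x}{\times}
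\newcommand{\ox}{\otimes}
\newcommand{\iso}{\cong}
\newcommand{\pr}[1]{\langle #1\rangle}

\title{Cartesian Bicategories as Bicategories of Spans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every cartesian bicategory is shown to embed, locally fully faithfully and
preserving its products, in a bicategory whose arrows are spans in a
2-category and whose composition is pullback followed by image. This
property characterizes cartesian bicategories. No Frobenius or separability
axiom is required.
\end{abstract}

\section{Introduction}

Let $\K$ be a 2-category with finite products in which each object $A$ has
an arrow object $A^\arr$, and let $(\E,\M)$ be a factorization system on the
underlying category of $\K$. We call a span
\[X\xleftarrow{\;u\;}T\xrightarrow{\;v\;}A\]
a \emph{module} from $X$ to $A$ if it is a two-sided discrete fibration and
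$(u,v)\colon T\to X\x A$ lies in $\M$. We call $\K$ a \emph{2-category with
images} if the following two conditions hold.

\begin{axiom}[Discrete Fibres]\label{ax1}
Each $A^\arr\to A\x A$ lies in $\M$. If $m$ lies in $\M$ and $m\theta$ is an
identity 2-cell, then $\theta$ is an identity.
\end{axiom}

\begin{axiom}[Stable Images]\label{ax2}
The legs of modules admit pullbacks along all arrows, and $\E$ is stable
under pullback along the legs of modules.
\end{axiom}

The modules are then the arrows of a bicategory $\spn$. Its 2-cells are the
morphisms of spans, the identity on $A$ is $A^\arr$, and two modules are
composed by forming the pullback and then its $\M$-image. For a category with
finite limits, with $\M$ the class of all arrows, this is the usual
bicategory of spans. For a regular category and its monomorphisms it is the
bicategory of relations. Ordered sets and order embeddings give order ideals,
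while categories and identity-reflecting functors give profunctors. We show
in Theorem~\ref{span} that $\spn$ is always a cartesian bicategory.

Our aim is to prove the converse. \emph{Every cartesian bicategory admits a
locally fully faithful pseudofunctor, preserving both the products of maps
and the local products, into a bicategory of the form $\spn$}
(Theorem~\ref{main}). Thus the axioms for a cartesian bicategory are exactly
the laws of composition and products of such spans. In any cartesian
bicategory, 2-cells may be constructed and compared by using elements
(Corollary~\ref{elements}). For a locally ordered cartesian bicategory the
embedding can be taken to be an equivalence on hom-categories.

Cartesian bicategories were introduced by Carboni and Walters \cite{cw} in
the locally ordered case, and by Carboni, Kelly, Walters and Wood \cite{ckww}
in general, as a common basis for the study of relations, order ideals, spans
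and profunctors. The known routes from the axioms back to these examples
impose discreteness on the objects, or on enough of them. Relations in a
regular category are characterized in \cite{cw} by means of the Frobenius
axiom. Splitting coreflexives, as in \cite{fs}, embeds each locally ordered
cartesian bicategory satisfying that axiom in a bicategory of such relations.
Lack, Walters and Wood \cite{lww} characterize spans in a category with finite
limits by asking that comonads have Eilenberg-Moore objects and that maps be
comonadic, and the second requirement makes every object Frobenius and
separable. There are double-categorical versions of these theorems
\cite{ale,lam}, which Hoshino and Nasu \cite{hn} unify by means of stable
factorization systems. In each of these results the spans live in an ordinary
category, and this forces the Frobenius law. That law fails for order ideals
and for profunctors \cite{ww}. We know of no earlier theorem which represents
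an arbitrary cartesian bicategory by spans, even in the locally ordered case.

The proof begins with a construction from \cite{lww}. To an arrow
$R\colon X\to A$ those authors assign a comonad $G(R)$ on $X\x A$, whose
Eilenberg-Moore object tabulates $R$. Their comultiplication is built from
the Frobenius and separability isomorphisms; Aleiferi \cite{ale} works with
copointed endomorphisms instead. In Section~\ref{comonad} we show that $G(R)$
is a comonad in every cartesian bicategory, and we determine how it behaves
under composition. In Section~\ref{complete} we show that Eilenberg-Moore
objects can always be adjoined without disturbing the cartesian structure. In
Section~\ref{char} we identify the resulting bicategory as one of modules.
The last section shows that the Frobenius and separability axioms serve
precisely to remove the 2-cells from $\K$.

The representation of proarrows by two-sided fibrations or cofibrations goes
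back to Street \cite{st74,st80}. It was developed by Rosebrugh and Wood
\cite{rw} and, relative to a factorization system, by Carboni, Johnson, Street
and Verity \cite{cjsv}. Their recognition theorems start from local colimits
and collages, whereas ours starts from products alone. Section~\ref{modules}
follows their pattern, and we include the proofs because our hypotheses are
different.

\section{Preliminaries}\label{prelim}

We use the notation of \cite{ckww,lww} and suppress the constraints of
bicategories. Hom-categories are taken to be small, which can be arranged by
a change of universe. A \emph{map} is an arrow $f$ with a right adjoint $f^*$;
the unit and counit are $\eta_f$ and $\epsilon_f$. For maps $f$ and $g$, the
functor $g^*(-)f$ is right adjoint to $g(-)f^*$ and so preserves limits. This
will be used without comment.

\begin{para}\label{cart}
A bicategory $\bB$ is \emph{precartesian} if the bicategory $\map\bB$ of maps
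has finite products $\x,1$, and each hom-category has finite products
$\wedge,\top$. We write $p$ and $r$ for the projections in $\map\bB$, and $d$
and $t$ for the diagonal and terminal maps. For $R\colon X\to A$ and
$S\colon Y\to B$ put
\[R\ox S=p^*Rp\wedge r^*Sr\colon X\x Y\to A\x B.\]
Following \cite{ckww}, $\bB$ is \emph{cartesian} if the canonical 2-cells
\begin{equation}\label{comp}
(R'\ox S')(R\ox S)\to R'R\ox S'S,\qquad
1_{X\x Y}\to 1_X\ox 1_Y,\qquad 1_1\to\top_{1,1}
\end{equation}
are invertible. The second of these is given by the units $\eta_p$ and
$\eta_r$. The components of the first are obtained by projecting each factor
of the domain and cancelling $pp^*$, or $rr^*$, with the counit. The other
2-cells which we call canonical are defined in the same way. The condition
does not depend on the choice of product cones.

In a cartesian bicategory $\ox$ is a pseudofunctor. Whiskering the second
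isomorphism of (\ref{comp}) gives $f\x g\iso f\ox g$ and
$(f\x g)^*\iso f^*\ox g^*$ for maps $f$ and $g$. The definition is self-dual:
$\bB^\op$ is cartesian, with the roles of $f$ and $f^*$ exchanged.

By an \emph{embedding} of precartesian bicategories we mean a locally fully
faithful pseudofunctor which preserves finite products of maps and local
finite products. It is \emph{full} if it is an equivalence on hom-categories.
\end{para}

For $U\colon Z\to X$ and $V\colon Z\to A$, and for $P\colon X\to Z'$ and
$Q\colon A\to Z'$, we write
\[\pr{U,V}=p^*U\wedge r^*V\colon Z\to X\x A,\qquad
[P,Q]=Pp\wedge Qr\colon X\x A\to Z'.\]
If $\bB$ is cartesian and $f$ and $g$ are maps, then $\pr{f,g}$ is the map
$(f,g)$ into the product.

\begin{lemma}\label{fubini}
In a cartesian bicategory the canonical 2-cells
\[(P\ox Q)\pr{U,V}\to\pr{PU,QV},\quad [P,Q](U\ox V)\to[PU,QV],\quad
[P,Q]\pr{U,V}\to PU\wedge QV\]
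are invertible, whenever the composites are defined.
\end{lemma}

\begin{proof}
We have $\pr{U,V}\iso(U\ox V)d$, $[P,Q]\iso d^*(P\ox Q)$ and
$U\wedge V\iso d^*(U\ox V)d$, compatibly with the projections. Under these
isomorphisms the three 2-cells are the first 2-cell of (\ref{comp}), whiskered
by $d$, by $d^*$, and by both.
\end{proof}

\begin{para}\label{equip}
To obtain a strict 2-category $\K$ it is convenient to pass through double
categories. An \emph{equipment} $\D$ is a pseudo double category in which each
tight arrow has a companion and a conjoint; these are the framed bicategories
of \cite{shu}. We write $\D_0$ for its category of objects and tight arrows,
$\D_1$ for its category of loose arrows and cells, and $\bH\D$ for its
bicategory of loose arrows. The companion of a tight arrow $f$ is a map of
$\bH\D$, again written $f$. A cell from $R\colon X\to A$ to $S\colon Y\to B$,
over tight arrows $f\colon X\to Y$ and $g\colon A\to B$, amounts to a 2-cell
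$gR\to Sf$.

Conversely, this description of cells turns any pseudofunctor from a category
$\C$ to $\map\bB$ into an equipment with tight category $\C$. Up to
equivalence every equipment arises in this way \cite[Appendix~C]{shu}. The
\emph{tight 2-category} of $\D$ is $\D_0$, with the 2-cells between companions
as its 2-cells.

An equipment is \emph{cartesian} \cite{ale} if $\D_0$ and $\D_1$ have finite
products, preserved by the source, target, identity and composition functors.
Equivalently, $\D_0$ and the hom-categories of $\bH\D$ have finite products
and the 2-cells (\ref{comp}) are invertible. Indeed the product of $R$ and $S$
in $\D_1$ is $R\ox S$, and in the other direction $R\wedge S=d^*(R\ox S)d$.
Finite products in $\D_0$ are then 2-limits in the tight 2-category. An
\emph{embedding} of cartesian equipments is a double functor which preserves
finite products and is fully faithful on tight arrows and on cells.
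\end{para}

The first part of the next result is due to Patterson \cite{pat}. We give a
proof for the definition in \ref{cart}.

\begin{proposition}\label{dictionary}
\begin{enumerate}[i)]
\item If $\D$ is a cartesian equipment, then $\bH\D$ is a cartesian bicategory
and product cones in $\D_0$ are product cones in $\map\bH\D$.
\item Every cartesian bicategory $\bB$ is biequivalent to $\bH\D$ for a
cartesian equipment $\D$. We may suppose that every map whose domain is an
object of $\bB$ is isomorphic to a tight arrow.
\end{enumerate}
\end{proposition}

\begin{proof}
i) The diagonals, projections and terminal arrows of $\D_1$ give 2-cells
\[dR\to(R\ox R)d,\qquad p(R\ox S)\to Rp,\qquad r(R\ox S)\to Sr,\qquad
tR\to t,\]
which are natural and compatible with composites and identities. They are
therefore invertible when $R$ and $S$ are maps: the inverse is the mate of the
corresponding 2-cell for the right adjoints. For maps $f\colon Z\to X$,
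$g\colon Z\to Y$ and $w\colon Z\to X\x Y$, the arrow $(f\ox g)d$ is a map, and
we have natural isomorphisms
\[p(f\ox g)d\iso f,\qquad r(f\ox g)d\iso g,\qquad
(pw\ox rw)d\iso(p\ox r)dw\iso w.\]
So $X\x Y$ is a product in $\map\bH\D$. Every map $Z\to1$ is isomorphic to
$t_Z$, which is terminal in $\bH\D(Z,1)$, so $1$ is terminal in $\map\bH\D$.
The 2-cells (\ref{comp}) are invertible by hypothesis.

ii) Let $\C$ be the free category with finite products on the graph of objects
and maps of $\bB$. An object is a finite list $\Gamma=(X_i)$. An arrow
$\sigma\colon(X_i)\to(Y_j)$ assigns to each $j$ an index $\sigma j$ and a path
of maps from $X_{\sigma j}$ to $Y_j$, with composite $f_j$ say. Choose products
$|\Gamma|$ in $\map\bB$, with projections $\pi_i$ and with $|(X)|=X$. Choose
maps $|\sigma|$ with isomorphisms $\pi_j|\sigma|\iso f_j\pi_{\sigma j}$. The
universal property of products gives unique compatible constraints, and these
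make $|-|$ a product-preserving pseudofunctor $\C\to\map\bB$. The associated
equipment is cartesian, and its loose bicategory is biequivalent to $\bB$. A
map $g\colon X\to|\Gamma|$ is represented by the tight arrow $(X)\to\Gamma$
with components $\pi_ig$.
\end{proof}

\section{The Comonad of an Arrow}\label{comonad}

In this section $\bB$ is an arbitrary cartesian bicategory. Fix objects $X$
and $A$, and let $\cop$ be the category of copointed endomorphisms
$\epsilon\colon H\to1$ of $X\x A$. The functor
\[L\colon\cop\to\bB(X,A),\qquad L(H)=rHp^*,\]
has a right adjoint, given by $G(R)=1\wedge r^*Rp$ with the first projection
as its copoint. Since $1\iso p^*p\wedge r^*r$, we have
\begin{equation}\label{three}
G(R)\iso p^*p\wedge r^*Rp\wedge r^*r\iso[\pr{1,R},r^*]\iso\pr{p,[R,1]}.
\end{equation}
The last two expressions are the two ways of bracketing the threefold product.
Lemma~\ref{fubini} can be applied when one of them is composed with the other,
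and this is what replaces discreteness.

\begin{theorem}\label{G}
Let $R,S\colon X\to A$ be arrows in a cartesian bicategory.
\begin{enumerate}[i)]
\item The canonical 2-cell $G(R)p^*\to\pr{1,R}$ and the counit $LG(R)\to R$
are invertible. In particular $G$ is fully faithful.
\item The diagram
\[G(R)\xleftarrow{\;G(R)\epsilon\;}G(R)G(S)
\xrightarrow{\;\epsilon G(S)\;}G(S)\]
is a product in $\cop$.
\item There is a unique comonad structure on $G(R)$ with counit $\epsilon$.
Every arrow of $\cop$ from a comonad to $G(R)$ is a morphism of comonads.
\end{enumerate}
\end{theorem}

\begin{proof}
i) We have $p^*\iso\pr{1,\top}$, and $r^*\top$ is terminal, so
Lemma~\ref{fubini} gives
\[G(R)p^*\iso[\pr{1,R},r^*]\pr{1,\top}\iso\pr{1,R}.\]
Since $r\iso[\top,1]$, it also gives $r\pr{1,R}\iso R$. The resulting
isomorphism $rG(R)p^*\to R$ is obtained from the projection $G(R)\to r^*Rp$ by
cancelling $rr^*$ and $pp^*$, and so is the counit.

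ii) The product of $G(R)$ and $G(S)$ in $\cop$ is
\[1\wedge r^*Rp\wedge r^*Sp\;\iso\;\pr{1,R}p\wedge r^*[S,1].\]
By Lemma~\ref{fubini}, the canonical 2-cell
\[G(R)G(S)\iso[\pr{1,R},r^*]\pr{p,[S,1]}\longrightarrow
\pr{1,R}p\wedge r^*[S,1]\]
is invertible. Its first component uses the projection $G(S)\to p^*p$, which
is $\epsilon$ followed by $\eta_p$. By a triangle identity, that component is
$G(R)\epsilon$ followed by the projection $G(R)\to\pr{1,R}p$. In the same way
the second component is $\epsilon G(S)$ followed by the projection
$G(S)\to r^*[S,1]$. So this invertible 2-cell is the comparison with the
product.

iii) By ii), the counit laws hold for exactly one
$\delta\colon G(R)\to G(R)G(R)$, namely the diagonal. As $G$ preserves
products, $G(R)G(R)\iso G(R\wedge R)$ in $\cop$. A second application of ii)
therefore shows that $G(R)G(R)G(R)$ is the threefold product, and
coassociativity follows by projecting. If $H$ is a comonad and
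$\phi\colon H\to G(R)$ lies in $\cop$, then $\delta\cdot\phi$ and
$\phi\phi\cdot\delta$ both have their two projections equal to $\phi$, and so
they agree.
\end{proof}

\begin{remark}
For profunctors, $G(R)$ sends $((x',a'),(x,a))$ to
$X(x',x)\x R(a',x)\x A(a',a)$. The comultiplication factors such a triple
through the object $(x,a')$. No arrow of $X$ or $A$ has to be inverted.
\end{remark}

An \emph{element} of $R\colon X\to A$ at stage $Z$ is a triple $(x,a,\rho)$,
where $x\colon Z\to X$ and $a\colon Z\to A$ are maps and $\rho\colon a\to Rx$.
Write $w=(x,a)\colon Z\to X\x A$. Then $ww^*$ is a comonad and
$L(ww^*)\iso ax^*$. So to give $\rho$ is to give an arrow $ww^*\to G(R)$ in
$\cop$. With respect to the threefold product (\ref{three}), its components
correspond to
\[\epsilon_x\colon xx^*\to1,\qquad\text{the mate }ax^*\to R\text{ of }\rho,
\qquad\epsilon_a\colon aa^*\to1.\]

\begin{definition}
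The element $(x,a,\rho)$ is \emph{generic} if $ww^*\to G(R)$ is invertible.
\end{definition}

By Theorem~\ref{G}\,i), for a generic element the induced 2-cells
\begin{equation}\label{gen}
ax^*\to R\qquad\text{and}\qquad\pr{x,a}x^*\to\pr{1,R}
\end{equation}
are invertible. The projection $w$ from an Eilenberg-Moore object for a comonad
$H$ is always a map with $ww^*\iso H$ \cite{st72}. So we already have:

\begin{corollary}
In a cartesian bicategory in which comonads have Eilenberg-Moore objects, every
arrow has a generic element. In particular every arrow has the form $ax^*$ for
a span of maps. \qed
\end{corollary}

\begin{lemma}\label{push}
Let $(s,c,\sigma)$ be a generic element of $Q\colon T\to C$. Let
$u\colon T\to X$ be a map, let $R\colon X\to C$, and let $\kappa\colon Q\to Ru$.
Suppose that the 2-cell
\[\pr{u,Q}u^*\to\pr{1,R}\]
induced by $\epsilon_u$ and the mate of $\kappa$ is invertible. Then
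$(us,c,\kappa s\cdot\sigma)$ is a generic element of $R$.
\end{lemma}

\begin{proof}
The map $w=(us,c)$ is $(u\x1)(s,c)$. Using Lemma~\ref{fubini} in the second and
fourth lines, and the hypothesis in the last, we have
\begin{align*}
ww^*&\iso(u\ox1)\,\pr{p,[Q,1]}\,(u^*\ox1)\\
&\iso\pr{up,[Q,1]}\,(u^*\ox1)\\
&\iso[\pr{u,Q},r^*]\,(u^*\ox1)\\
&\iso[\pr{u,Q}u^*,r^*]\\
&\iso[\pr{1,R},r^*]\iso G(R).
\end{align*}
The third line rebrackets $p^*up\wedge r^*Qp\wedge r^*r$. Each isomorphism is
specified by its components, so we can follow the three projections of $G(R)$
back along the chain. They correspond to
\[uss^*u^*\to uu^*\to1,\qquad cs^*u^*\to Qu^*\to R,\qquad cc^*\to1,\]
formed from the counits and the mates of $\sigma$ and $\kappa$. These are the
components of the arrow $ww^*\to G(R)$ determined by $\kappa s\cdot\sigma$.
\end{proof}

\begin{proposition}\label{generic}
Let $R\colon X\to A$ and $S\colon A\to C$ be arrows in a cartesian bicategory.
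\begin{enumerate}[i)]
\item If $(u,v,\rho)$ is generic for $R$ and $(s,c,\sigma)$ is generic for $Sv$,
then $(us,c,S\rho s\cdot\sigma)$ is generic for $SR$.
\item Let $e$ be a map with $\epsilon_e$ invertible. If $e$ has codomain $X$ and
$(s,a,\sigma)$ is generic for $Re$, then $(es,a,\sigma)$ is generic for $R$. If
$e$ has codomain $A$ and $(x,s,\sigma)$ is generic for $e^*R$, then the
corresponding element of $R$ over $(x,es)$ is generic.
\end{enumerate}
\end{proposition}

\begin{proof}
We verify the hypothesis of Lemma~\ref{push}. In i), Lemma~\ref{fubini}
identifies $\pr{u,Sv}u^*\to\pr{1,SR}$ with the whiskering by $1\ox S$ of
$\pr{u,v}u^*\to\pr{1,R}$, and the latter is invertible by (\ref{gen}). In the
first case of ii), the 2-cell $\pr{e,Re}e^*\to\pr{1,R}$ is
$\pr{1,R}\epsilon_e$. The second case is the first, read in $\bB^\op$; this
duality leaves both $G(R)$ and $ww^*$ unchanged.
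\end{proof}

\section{Bicategories of Modules}\label{modules}

In this section $\K$ is a 2-category with images, and limits in $\K$ are strict
2-limits. A span $(u,v)\colon T\to X\x A$ is a \emph{two-sided discrete
fibration} when, for every $Z$:
\begin{enumerate}[(D1)]
\item for each $s\colon Z\to T$ and $\xi\colon us\to x$, there is exactly one
2-cell with domain $s$ and image $(\xi,1)$, written $s\to\xi_!s$;
\item for each $s\colon Z\to T$ and $\alpha\colon a\to vs$, there is exactly one
2-cell with codomain $s$ and image $(1,\alpha)$, written $\alpha^*s\to s$;
\item every 2-cell in $\K(Z,T)$ is a composite of one as in (D1) followed by one
as in (D2).
\end{enumerate}
By uniqueness the liftings are natural in $Z$, so formulas involving them define
arrows of $\K$.

\begin{para}\label{legs}
The arrow object $A^\arr$ is a module from $A$ to $A$, with $u$ the codomain and
$v$ the domain. The span $X\leftarrow X\x A\to A$ is a module, so product
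projections are legs of modules. Both $\M$ and the conditions (D1)--(D3) are
stable under pullback. Hence the pullback of a module along any $f\x g$, which
exists by Axiom~\ref{ax2}, is a module. In particular a pullback of a leg of a
module is again a leg of a module.
\end{para}

\begin{lemma}\label{image}
Let $T_1$ be a module from $X$ to $A$, and $T_2$ a module from $A$ to $C$. The
$\M$-image of $T_1\x_AT_2\to X\x C$ is a module.
\end{lemma}

\begin{proof}
Put $S=T_1\x_AT_2$, and factorize $S\to X\x C$ as $e\colon S\to N$ in $\E$
followed by $m=(u,v)$ in $\M$. Let $N'$ be the pullback along $u$ of the domain
leg of $X^\arr$. An arrow $Z\to N'$ is then a pair $(s,\xi)$ with
$s\colon Z\to N$ and $\xi\colon us\to x$. Define $S'$ in the same way from $ue$.
The induced $e'\colon S'\to N'$ is the pullback of $e$ along the leg $N'\to N$ of
a module, and so lies in $\E$.

Define $k_0\colon S'\to S$ by $k_0(s_1,s_2,\xi)=(\xi_!s_1,s_2)$. By orthogonality
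there is a unique $k\colon N'\to N$ with $ke'=ek_0$ and $mk(s,\xi)=(x,vs)$. Let
$i\colon N\to N'$ send $s$ to $(s,1)$. Then $kie=e$ and $mki=m$, whence $ki=1$.

Given $s$ and $\xi$, apply $k$ to the 2-cell $(1,\xi)\colon(s,1)\to(s,\xi)$. This
yields a 2-cell $\lambda\colon s\to k(s,\xi)$ with image $(\xi,1)$. Now let
$\theta\colon s\to s'$ be any 2-cell, with image $(\xi,\alpha)$. Then $i\theta$ is
the composite
\[(s,1)\xrightarrow{\;(1,\xi)\;}(s,\xi)\xrightarrow{\;(\theta,1)\;}(s',1).\]
Applying $k$ gives $\theta=\theta'\cdot\lambda$, where $\theta'$ has image
$(1,\alpha)$. This proves (D3). If $\alpha$ is an identity then so is $\theta'$,
by Axiom~\ref{ax1}, and this proves (D1). The dual argument, using the liftings
in $T_2$, proves (D2).
\end{proof}

\begin{theorem}\label{span}
The modules of a 2-category with images are the loose arrows of a cartesian
equipment with tight 2-category $\K$. Its cells are the morphisms of spans, its
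identities are the $A^\arr$, and its composites are the $\M$-images of pullbacks.
Its loose bicategory $\spn$ is a cartesian bicategory.
\end{theorem}

\begin{proof}
Consider the virtual double category \cite{cs} whose objects and tight arrows are
those of $\K$ and whose loose arrows are the modules. A cell from a string
$T_1,\dots,T_n$ to a module $N$, over tight arrows $f$ and $g$, is a morphism of
spans over $f\x g$ from the iterated pullback of the string to $N$. The pullback
of the empty string at $A$ is $A$.

By \cite[Section~5]{cs} we obtain a pseudo double category once every string has
a composite. This is a cell through which all cells out of the string factor
uniquely, even after further strings are adjoined on either side. Such cells
compose, so it is enough to treat $n=2$ and $n=0$. Write $P$ and $Q$ for the
pullbacks of the adjoined strings.

For $n=2$, take $e\colon S\to N$ as in Lemma~\ref{image}. The arrow
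\[P\x_XS\x_CQ\longrightarrow P\x_XN\x_CQ\]
is the pullback of $e$ along a composite of legs of modules, by \ref{legs}. It
lies in $\E$, and the required factorization property is its orthogonality to
$\M$.

For $n=0$, take $A\to A^\arr$. An arrow $Z\to P\x_AA^\arr\x_AQ$ is a triple
$(y,\alpha,z)$ with $\alpha\colon uz\to vy$, where $u$ and $v$ are the legs of $Q$
and $P$ at $A$. Let $\psi$ be a morphism of spans over $f\x g$ from this pullback
to a module. If the first string is non-empty, let $\alpha^*y$ be the result of
lifting $\alpha$ in its last entry. There is a 2-cell
$(\alpha^*y,1,z)\to(y,\alpha,z)$ with identity image at both ends, so (D1) gives
\[\psi(y,\alpha,z)=\psi(\alpha^*y,1,z).\]
If the first string is empty, there is a 2-cell $(uz,1,z)\to(y,\alpha,z)$ with
image $(\alpha,1)$, so that
\[\psi(y,\alpha,z)=(f\alpha)_!\,\psi(uz,1,z).\]
In either case $\psi$ is determined by its restriction to $P\x_AQ$, and the same
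formula extends any morphism defined on $P\x_AQ$.

The pullbacks of \ref{legs} are cartesian cells, so we have an equipment. A cell
from $1_Z$ to $1_A$ is an arrow $Z\to A^\arr$, so its tight 2-category is $\K$. The
product of two modules is a module, and is their product in the category of loose
arrows and cells; the span $1\leftarrow1\to1$ is terminal there. Arrow objects and
pullbacks commute with products. So do $\M$-images: $e\x1$ and $1\x e$ are
pullbacks of $e$ along projections, and therefore $\E$, like $\M$, is closed under
products. The equipment is thus cartesian, and Proposition~\ref{dictionary}
applies.
\end{proof}

\begin{para}\label{comma}
For any module $T$, with legs $u$ and $v$, the canonical 2-cell $vu^*\to T$ is
invertible in $\spn$. Indeed 2-cells $vu^*\to N$ are cells from the empty string
at the object $T$ to $N$, over $u$ and $v$, and these are the morphisms of spans
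$T\to N$. For arrows $f$ and $g$ of $\K$ with a common codomain, the module $f^*g$
is their comma object. It follows that comma squares of $\K$, and squares
equivalent to them, satisfy the Beck condition in $\spn$.
\end{para}

\section{Adjoining Eilenberg-Moore Objects}\label{complete}

We say that a bicategory, or an equipment, has \emph{stable equalizers} if its
hom-categories have equalizers of coreflexive pairs and composition preserves
these in each variable. This holds for spans in a category with finite limits. It
holds trivially in every locally ordered bicategory.

\begin{proposition}\label{local}
Every cartesian equipment $\D$ has an embedding in a cartesian equipment $\D'$
with stable equalizers and the same tight category.
\end{proposition}

\begin{proof}
Write $\bB=\bH\D$ and $\bB^\dagger(X,A)=[\bB(X,A),\mathbf{Set}]^\op$. Convolution
\cite{day} makes these the hom-categories of a bicategory in which composition
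preserves small limits in each variable. The Yoneda embeddings form a locally
fully faithful pseudofunctor $\bB\to\bB^\dagger$.

Let $\bB'(X,A)$ be the closure of $\bB(X,A)$ in $\bB^\dagger(X,A)$ under equalizers
of coreflexive pairs. Since composition preserves these equalizers, $\bB'$ is a
sub-bicategory, and it has stable equalizers. Now $\bB(X,A)$ has finite products,
and so is an algebraic theory. Reflexive coequalizers of its algebras are formed
pointwise. The finitely presentable algebras are closed under finite colimits, and
each is a reflexive coequalizer of representables \cite{arv}. Hence
$\bB'(X,A)^\op$ is the category of finitely presentable algebras. In particular
$\bB'(X,A)$ has finite products, and the inclusion of $\bB(X,A)$ preserves them.

Let $\D'$ be the equipment determined by $\D_0\to\map\bB\to\map\bB'$. The last two
2-cells of (\ref{comp}) lie in $\bB$ and are invertible. The first is natural in
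$R,S,R',S'$ and is invertible when all four lie in $\bB$. Its domain and codomain
are built by composition and binary local product, both of which preserve
coreflexive equalizers in each variable. So, with three variables fixed, the values
of the fourth for which it is invertible are closed under these equalizers.
Treating the variables one at a time, we find that it is invertible throughout
$\bB'$.
\end{proof}

\begin{para}\label{com}
Let $\D$ be an equipment with stable equalizers. We recall the equipment $\com\D$
of comonads and bicomodules. It is dual to the equipment of monads and bimodules of
\cite[Theorem~11.5]{shu}, where the only coequalizers used in the construction are
reflexive; see also \cite{ckw}.

An object is a comonad $(Y,H)$ in $\bH\D$. A tight arrow
$(f,\phi)\colon(Z,J)\to(Y,H)$ is a tight arrow $f$ of $\D$ together with a cell
$\phi$ from $J$ to $H$, over $f$ and $f$, which respects counits and
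comultiplications. The loose arrows are the bicomodules, and the cells are the
cells of $\D$ which respect the coactions. The identity on $(Y,H)$ is $H$. The
composite of bicomodules $R$ and $S$ over $H$ is the equalizer of the coreflexive
pair
\[SR\rightrightarrows SHR\]
given by the two coactions. The extension $gRf^*$ of a bicomodule along tight
arrows is calculated on underlying arrows as in $\D$. Sending $Y$ to $(Y,1_Y)$
defines a double functor $\D\to\com\D$ which is fully faithful on tight arrows and
on cells, and is an equivalence on each hom-category of loose arrows.
\end{para}

\begin{proposition}\label{comcart}
If $\D$ is a cartesian equipment with stable equalizers, then $\com\D$ is cartesian
and $\D\to\com\D$ is an embedding.
\end{proposition}

\begin{proof}
As $\ox$ is a double functor, it takes a pair of comonads $H,H'$ to a comonad
$H\ox H'$, and a pair of bicomodules $R,R'$ to a bicomodule $R\ox R'$. The
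projections respect these structures. Composites and identities preserve products
in $\D_1$, so a cell into $H\ox H'$, or into $R\ox R'$, respects the structure if
and only if both of its components do. These are therefore the binary products of
$\com\D$. The terminal object is $(1,1_1)$, and its identity is the terminal loose
arrow.

Identities plainly preserve products. The composite of $R\ox R'$ and $S\ox S'$ is
the equalizer of
\[SR\ox S'R'\rightrightarrows SHR\ox S'H'R'.\]
The functor $(U,V)\mapsto p^*Up\wedge r^*Vr$ preserves equalizers. So this equalizer
is the product of the two composites.
\end{proof}

Let $\E$ consist of the tight arrows $e$ of $\com\D$ for which $\epsilon_e$ is
invertible. Let $\M$ consist of the tight arrows $(f,\phi)$ for which $f$ is
invertible in $\D_0$.

\begin{lemma}\label{em}
Let $\D$ be an equipment with stable equalizers. Then $(\E,\M)$ is a factorization
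system on the tight category of $\com\D$. Every comonad in $\bH\com\D$ is isomorphic
to $mm^*$ for some $m$ in $\M$. For $m\colon T\to Y$ in $\M$:
\begin{enumerate}[i)]
\item given a tight $h\colon Z\to Y$, the tight arrows $k$ with $mk=h$ correspond
bijectively to the comonad morphisms $hh^*\to mm^*$, equivalently to the
$mm^*$-coalgebra structures on $h$;
\item composition with $m$ is an equivalence from the category of loose arrows
$Z\to T$ to that of $mm^*$-coalgebras $Z\to Y$, so that $m$ is an Eilenberg-Moore
object;
\item the functor $m(-)m^*$ reflects isomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h=(f,\phi)\colon(Z,J)\to(Y,H)$, the comonad $hh^*$ is the extension of the
identity bicomodule $J$. Its underlying arrow is $fJf^*$, and $\epsilon_h$ is the
mate $fJf^*\to H$ of $\phi$. Now $fJf^*$ is a comonad in $\bH\D$, and tight arrows
out of $(Z,J)$ over $f$ correspond to comonad morphisms out of $fJf^*$. Thus the
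forgetful functor from the tight category of $\com\D$ to $\D_0$ is an opfibration,
with $\E$ as its class of opcartesian arrows. This gives the factorization system.

Just as a monoid in the bimodules over a ring is a ring under that ring, a comonad
on $(Y,H)$ in $\bH\com\D$ is the same as a comonad $H'$ on $Y$ with a comonad
morphism $\chi\colon H'\to H$. The comultiplication of the former, followed by the
inclusion of the equalizer in $H'H'$, is that of the latter. It is then $mm^*$ for
$m=(1,\chi)\colon(Y,H')\to(Y,H)$, and every arrow in $\M$ has this form up to
isomorphism.

A lifting of $h$ through this $m$ is a comonad morphism $fJf^*\to H'$ over $H$,
which is i). An $mm^*$-coalgebra is an $H$-comodule with a compatible
$H'$-coaction. This is simply an $H'$-comodule, which gives ii). Finally $m(-)m^*$
does not change underlying arrows or 2-cells, which gives iii).
\end{proof}

\section{Characterization of Cartesian Bicategories}\label{char}

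Fix a cartesian equipment $\D$ with stable equalizers. Write $\bbC=\com\D$, let $\K$
be the tight 2-category of $\bbC$, and let $(\E,\M)$ be as in Lemma~\ref{em}. By
Propositions~\ref{comcart} and~\ref{dictionary}, the results of
Section~\ref{comonad} apply in $\bH\bbC$, with the product cones of $\K$.

For a loose arrow $R\colon X\to A$, Theorem~\ref{G} and Lemma~\ref{em} provide
\[m=(u,v)\colon T_R\to X\x A\]
in $\M$ with an isomorphism of comonads $mm^*\iso G(R)$. This isomorphism is a
generic element $(u,v,\omega)$ of $R$.

Let $\mathrm{El}_Z(R)$ be the category whose objects are the elements $(x,a,\rho)$ of
$R$ at stage $Z$, with $x$ and $a$ tight. An arrow $(x,a,\rho)\to(x',a',\rho')$ is a
pair $\xi\colon x\to x'$, $\alpha\colon a\to a'$ such that
$R\xi\cdot\rho=\rho'\cdot\alpha$.

\begin{proposition}\label{tab}
Composition with $\omega$ is an isomorphism $\K(Z,T_R)\to\mathrm{El}_Z(R)$. In
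particular $T_R$ is a module.
\end{proposition}

\begin{proof}
By Lemma~\ref{em}\,i), the liftings of $h=(x,a)$ through $m$ are the comonad
morphisms $hh^*\to G(R)$. By Theorem~\ref{G}\,iii) these are all the arrows
$hh^*\to G(R)$ in $\cop$, and so they are the 2-cells $\rho\colon a\to Rx$.

By Lemma~\ref{em}\,ii), a 2-cell between two liftings is a coalgebra morphism
$(\xi,\alpha)\colon h\to h'$. We have $G(R)h\iso h\wedge r^*Rx$, and the coalgebra
structure on $h$ has as its components the identity and the transpose of $\rho$. So
the condition on $(\xi,\alpha)$ is exactly $R\xi\cdot\rho=\rho'\cdot\alpha$.

The category $\mathrm{El}_Z(R)$ is the two-sided category of elements of a
profunctor, and so (D1)--(D3) hold.
\end{proof}

This description of $\K(Z,T_R)$ has two immediate consequences. The object $T_{1_A}$
is an arrow object for $A$. For tight $f$ and $g$, the object $T_{Rf}$ is the
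pullback of $u$ along $f$, and $T_{g^*R}$ is the pullback of $v$ along $g$.

\begin{proposition}\label{allmodules}
Every module $m=(u,v)\colon T\to X\x A$ is isomorphic, as a span, to $T_{vu^*}$.
\end{proposition}

\begin{proof}
Let $(x,s)\colon W_1\to X\x T$ be the module $T_{u^*}$, and let
$(s_1,a)\colon W\to W_1\x A$ be the module $T_{vs}$. By Proposition~\ref{tab}, an
arrow $Z\to W$ consists of an arrow $y\colon Z\to T$ and 2-cells
$\xi\colon uy\to x'$ and $\alpha\colon a'\to vy$. By
Proposition~\ref{generic}\,i), the span $w=(xs_1,a)\colon W\to X\x A$ carries a
generic element of $vu^*$. Hence $ww^*\iso G(vu^*)$ in $\cop$.

Define $i\colon T\to W$ by $i(y)=(y,1,1)$. Since $T$ is a module, we can define
$k\colon W\to T$ by $k(y,\xi,\alpha)=\alpha^*\xi_!y$. Then $wi=m$, $mk=w$ and $ki=1$.
The counits of $i$ and $k$ therefore exhibit $mm^*$ as a retract of $ww^*$ in $\cop$.

The unit of $L\dashv G$ is invertible at $ww^*$, because $G$ is fully faithful. It is
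therefore invertible at the retract $mm^*$. So $mm^*\iso G(vu^*)$ in $\cop$, and this
is an isomorphism of comonads by Theorem~\ref{G}\,iii). As $m$ lies in $\M$,
Lemma~\ref{em}\,i) now gives $T\iso T_{vu^*}$ over $X\x A$.
\end{proof}

\begin{theorem}\label{comspan}
The 2-category $\K$ is a 2-category with images, and $R\mapsto T_R$ is an equivalence
from $\bbC$ to the equipment of modules in $\K$.
\end{theorem}

\begin{proof}
We know that $\K$ has finite products, and that it has arrow objects with
$A^\arr\to A\x A$ in $\M$. Suppose that $m$ lies in $\M$, that $\theta\colon k\to k'$,
and that $m\theta$ is an identity. Then the identity of $mk=mk'$ is a morphism between
the two coalgebra structures, which are therefore equal. Lemma~\ref{em} gives $k=k'$
and then $\theta=1$. This is Axiom~\ref{ax1}.

By Proposition~\ref{allmodules} every module has the form $T_R$, so its legs admit
pullbacks. Let $e$ in $\E$ have codomain $X$. Its pullback along $u$ is the arrow
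$e'\colon T_{Re}\to T_R$. By Proposition~\ref{generic}\,ii), the element of $R$
classified by $e'$ is generic. This says that
\[m\epsilon_{e'}m^*\colon me'e'^*m^*\to mm^*\iso G(R)\]
is invertible. By Lemma~\ref{em}\,iii), $\epsilon_{e'}$ is invertible, so $e'$ lies in
$\E$. The second case of Proposition~\ref{generic}\,ii) deals with $v$ in the same way.
This is Axiom~\ref{ax2}.

Let $R_1,\dots,R_n$ be a composable string of loose arrows, with $n\geq0$. Let $P_n$ be
the iterated pullback of the $T_{R_i}$, with outer legs $x_n$ and $a_n$. Pasting the
generic elements gives an element $a_n\to R_n\cdots R_1x_n$, and we claim that its mate
\begin{equation}\label{strong}
a_nx_n^*\to R_n\cdots R_1
\end{equation}
is invertible. This is trivial for $n=0$. For $n>0$, the object $P_n$ is
$T_{R_na_{n-1}}$. If $s\colon P_n\to P_{n-1}$ is its first leg, then (\ref{strong}) is
the composite
\[a_ns^*x_{n-1}^*\to R_na_{n-1}x_{n-1}^*\to R_nR_{n-1}\cdots R_1,\]
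which is invertible by (\ref{gen}) and induction.

For a loose arrow $Q$ and tight arrows $f$ and $g$, Proposition~\ref{tab} identifies
morphisms of spans $P_n\to T_Q$ over $f\x g$ with 2-cells $ga_n\to Qfx_n$. By
(\ref{strong}) these correspond to 2-cells $gR_n\cdots R_1\to Qf$, that is, to cells of
$\bbC$. The morphism which corresponds to a cell acts on strings of elements by pasting
with that cell. The correspondence therefore respects composition and identities.

We thus have a morphism of virtual double categories which is the identity on tight
arrows and is bijective on cells with a given boundary. It is essentially surjective on
loose arrows by Proposition~\ref{allmodules}, and so it is an equivalence.
\end{proof}

\begin{theorem}\label{main}
For a precartesian bicategory $\bB$, the following are equivalent:
\begin{enumerate}[i)]
\item $\bB$ is cartesian;
\item $\bB$ has an embedding in a cartesian bicategory in which every comonad has an
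Eilenberg-Moore object;
\item $\bB$ has an embedding in $\spn$, for some 2-category with images $\K$.
\end{enumerate}
The embedding in iii) can be chosen to send every map of $\bB$ to an arrow of $\K$, up
to isomorphism. Likewise, every cartesian equipment has an embedding in the equipment of
modules of a 2-category with images.
\end{theorem}

\begin{proof}
For a cartesian equipment $\D$, Propositions~\ref{local} and~\ref{comcart} give
embeddings
\[\D\to\D'\to\com\D'.\]
By Theorem~\ref{comspan}, $\com\D'$ is equivalent to an equipment of modules. This proves
the last assertion.

$[i)\Longrightarrow ii),\,iii)]$ Choose $\D$ as in Proposition~\ref{dictionary}\,ii), and
pass to loose bicategories. The resulting pseudofunctor is locally fully faithful and
preserves local products. It preserves products of maps by
Proposition~\ref{dictionary}\,i). Every map of $\bB$ is isomorphic to a tight arrow of
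$\D$, and so is sent to an arrow of $\K$. Comonads in $\bH\com\D'$ have Eilenberg-Moore
objects by Lemma~\ref{em}.

$[ii)\Longrightarrow i)]$ An embedding preserves the 2-cells (\ref{comp}) and reflects
their invertibility.

$[iii)\Longrightarrow i)]$ The same argument applies, since $\spn$ is cartesian by
Theorem~\ref{span}.
\end{proof}

\begin{corollary}\label{full}
Let $\bB$ be a cartesian bicategory with stable equalizers. Then $\bB$ has a full
embedding in some $\spn$. If comonads in $\bB$ also have Eilenberg-Moore objects, then
this embedding is a biequivalence.
\end{corollary}

\begin{proof}
We may take $\D'=\D$, and then the embedding is full by \ref{com}. For the second
assertion, let $(Y,H)$ be an object of $\com\D$, and let $g\colon Z\to Y$ be an
Eilenberg-Moore object for $H$ in $\bB$. We may suppose that $g$ is tight. Since
$gg^*\iso H$, it factorizes in $\com\D$ as $e\colon Z\to(Y,H)$ in $\E$ followed by an
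arrow in $\M$. As $\epsilon_e$ is invertible, so is $e\eta_e$, and hence so is $g\eta_e$.
But $\eta_e$ is a 2-cell of $\bB$, where $g$ reflects isomorphisms. So $\eta_e$ is
invertible and $e$ is an equivalence.
\end{proof}

\begin{remark}
Fullness cannot be demanded in Theorem~\ref{main}. A module from $1$ to $1$ is an object
$T$ with $T\to1$ in $\M$ and with every $\K(Z,T)$ discrete. An arrow $T\to T'$ between
two of these lies in $\M$, and is a module from $1$ to $T'$. So it admits pullbacks, and
the hom-category $\spn(1,1)$ has finite limits. On the other hand, any category with
finite products is the hom-category of a one-object cartesian bicategory.
\end{remark}

The theorem justifies calculation with elements in an arbitrary cartesian bicategory.
Embed $\bB$ in $\spn$. For $R\colon X\to A$ in $\bB$, and for $x\colon Z\to X$ and
$a\colon Z\to A$ in $\K$, let $R(a,x)$ be the set of 2-cells $a\to Rx$. This is the set of
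arrows from $Z$ to the module $R$ which lie over $(x,a)$. As for profunctors, we have
\[1_A(a,x)=\K(Z,A)(a,x),\qquad(R\wedge S)(a,x)\iso R(a,x)\x S(a,x),\]
\[(R\ox S)((a,b),(x,y))\iso R(a,x)\x S(b,y),\qquad(g^*Rf)(a,x)\iso R(ga,fx).\]

\begin{corollary}\label{elements}
The 2-cells $R_n\cdots R_1\to Q$ of $\bB$ correspond bijectively to the families of
functions
\[R_n(a_n,a_{n-1})\x\dots\x R_1(a_1,a_0)\longrightarrow Q(a_n,a_0),\]
indexed by the arrows $a_0,\dots,a_n$ of $\K$ with a common domain $Z$, which are natural
in $Z$.
\end{corollary}

\begin{proof}
By the Yoneda lemma, such a family is a morphism of spans from the iterated pullback of the
modules $R_i$ to $Q$. By Theorem~\ref{span} this is a 2-cell $R_n\cdots R_1\to Q$ in
$\spn$, and the embedding is locally fully faithful.
\end{proof}

\section{Order and Discreteness}

We finish by reading off, from the base $\K$, the further axioms which have been imposed on
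cartesian bicategories. An object $A$ is \emph{Frobenius} if the square
$(d\x A)d\iso(A\x d)d$ satisfies the Beck condition. It is \emph{separable} if $\eta_{d_A}$
is invertible, and \emph{discrete} if it is both. In a cartesian bicategory, the category of
maps $Z\to A$ is a groupoid when $A$ is Frobenius \cite[Theorem~3.13]{ww}. It is an ordered
set when $A$ is separable \cite[Section~3]{lww}.

\begin{theorem}
Let $\bB$ be a cartesian bicategory.
\begin{enumerate}[i)]
\item $\bB$ is locally ordered if and only if it has an embedding in some $\spn$ in which
$\M$ consists of monomorphisms. This embedding can be taken to be full.
\item Every object of $\bB$ is Frobenius if and only if $\bB$ has an embedding in some $\spn$
in which the hom-categories of $\K$ are groupoids.
\item Every object of $\bB$ is discrete if and only if $\bB$ has an embedding in some $\spn$
in which the hom-categories of $\K$ are equivalence relations.
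\end{enumerate}
\end{theorem}

\begin{proof}
i) If $\M$ consists of monomorphisms, there is at most one morphism between two parallel
modules. Conversely, if $\bB$ is locally ordered then Corollary~\ref{full} applies, and
$\com\D$ is locally ordered. By Lemma~\ref{em}\,i), an arrow has at most one lifting through
any member of $\M$.

ii) and iii) Embeddings preserve and reflect the Frobenius and separability conditions. In the
construction of Theorem~\ref{main}, every object $T=(Y,H)$ of $\K$ has an arrow $m$ in $\M$ to
$(Y,1)$, which is equivalent to an object of $\bB$. By Lemma~\ref{em}\,ii), the functor
\[\K(Z,m)\colon\K(Z,T)\to\K(Z,(Y,1))\]
is faithful and reflects isomorphisms. So $\K(Z,T)$ is a groupoid if $Y$ is Frobenius, and is
an equivalence relation if $Y$ is discrete.

Conversely, suppose that the hom-categories of $\K$ are groupoids. The square
$(d\x A)d=(A\x d)d$ is then a comma square up to equivalence, as one sees by applying each
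$\K(Z,-)$. By \ref{comma} it satisfies the Beck condition. If the hom-categories are
equivalence relations, the same is true of the square $d\cdot1=d\cdot1$, whose mate is
$\eta_d$.
\end{proof}

\begin{remark}
Part i) extends to all the cartesian bicategories of \cite{cw} the full representation which
was known for those satisfying the Frobenius axiom. In part iii) the 2-category $\K$ is
biequivalent to an ordinary category, which is the setting of \cite{lww} and \cite{hn}. In
general we do not assert that $\K$ has all finite limits, or that $\E$ is stable under
pullbacks other than those of Axiom~\ref{ax2}. These are the only pullbacks needed to compose
modules.
\end{remark}

\end{document}
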